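\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\poly}{\mathrm{poly}}

\title{Matrix products and the complexity of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which parameters Macdonald polynomials can be evaluated efficiently. For every fixed non-degenerate rational pair $q\neq t$, evaluating $P_\lambda(x;q,t)$ is $\#\mathrm P$-hard, even when $\lambda$ is written in unary and the arguments are positive. The same holds for Jack polynomials at every positive rational parameter other than $1$, and in particular for zonal polynomials. The remaining case is that of Schur polynomials, which are determinants. The proof extracts from $P_\lambda$ a matrix product with freely chosen coefficients. Its factors obey a Zamolodchikov--Faddeev algebra, and away from the Schur case this algebra computes the permanent.

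\medskip\noindent\textbf{Keywords:} Macdonald polynomials, zonal polynomials, matrix product, Zamolodchikov--Faddeev algebra, permanent
\end{abstract}

\section{Introduction}
\label{sec:in}

The Macdonald polynomials $P_\lambda(x;q,t)$ \cite{Mac} interpolate between the classical bases of the ring of symmetric polynomials. They include the Schur polynomials ($q=t$), the Hall--Littlewood polynomials ($q=0$), the $q$-Whittaker polynomials ($t=0$) and the Jack polynomials ($t=q^\theta$, $q\to1$). The Jack parameter is often written $\alpha=1/\theta$, and $\theta=1/2$ gives the zonal polynomials of multivariate statistics \cite{James}. By the Jacobi--Trudi formula, a Schur polynomial can be evaluated in polynomial time. We ask whether any other member of the family has this property.

\begin{defn}
An \emph{admissible parameter} is either a pair $(q,t)\in\QQ^2$ with $q^at^b\neq1$ for all integers $a,b\ge0$ not both zero, or a rational Jack parameter $\theta>0$. For a fixed admissible parameter, $\Eval$ is the following problem: given a partition $\lambda$ in unary and positive rational numbers $x_1,\dots,x_m$, compute $P_\lambda(x_1,\dots,x_m)$.
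\end{defn}

Many explicit formulas for $P_\lambda$ are available, as sums over tableaux, alcove walks or multiline queues \cite{Mac,HHL,RY,CMW}, and the search for shorter ones continues \cite{JL,Stewart}. All have superpolynomially many terms. The numerical algorithms for Jack and zonal polynomials \cite{DK,KE} run over the subpartitions of $\lambda$, so they also take superpolynomial time. To our knowledge it has been open whether this is unavoidable, at every admissible parameter outside the Schur case. The closest result is due to Curticapean, Limaye and Srinivasan \cite{CLS}, who proved that certain monomial symmetric polynomials are $\mathrm{VNP}$-hard. These correspond to the degenerate value $t=1$. Hardness results for individual coefficients \cite{Nar,IPP} do not decide the question, since they already hold for Schur polynomials.

In this article we settle the question at all admissible parameters. Our matrix product resembles that of Cantini, de Gier and Wheeler \cite{CdGW1,CdGW2}, who write a Macdonald polynomial as a product of operators that are built from $t$-bosons and satisfy a Zamolodchikov--Faddeev (ZF) algebra. Their product has one factor for each variable. Ours has one factor for each row of $\lambda$, and the factors can be programmed independently.

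We need four facts from \cite[Chapter VI]{Mac}. Let $m_\mu$, $e_k$ and $p_k$ be the monomial, elementary and power sum symmetric functions, and define $g_k$ by
\[
\sum_{k\ge0}g_kz^k=\exp\Big(\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_kz^k}{k}\Big),
\qquad g_\mu=g_{\mu_1}g_{\mu_2}\cdots .
\]
Put $Q_\lambda=b_\lambda P_\lambda$, where $b_\lambda$ is the product of $(1-q^{a}t^{l+1})/(1-q^{a+1}t^{l})$ over the boxes of $\lambda$, with $a$ and $l$ the arm and leg lengths. First, with $\le$ the dominance order, the Cauchy identity gives
\begin{equation}
\label{eq:K}
P_\nu=\sum_{\mu\le\nu}K_{\nu,\mu}\,m_\mu,
\qquad
g_\mu=\sum_{\nu\ge\mu}K_{\nu,\mu}\,Q_\nu,
\qquad K_{\nu,\nu}=1 .
\end{equation}
Second, $P_\nu(x_1,\dots,x_k)=\sum_\mu\psi_{\nu/\mu}\,x_k^{|\nu|-|\mu|}P_\mu(x_1,\dots,x_{k-1})$, summed over $\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\mu_{k-1}\ge\nu_k$, where
\begin{equation}
\label{eq:psi}
\psi_{\nu/\mu}=\prod_{1\le i\le j<k}
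\frac{\chi_{\nu_i-\mu_i}(q^{\mu_i-\mu_j}t^{j-i})}{\chi_{\nu_i-\mu_i}(q^{\mu_i-\nu_{j+1}}t^{j-i})},
\qquad
\chi_m(z)=\frac{(tz;q)_m}{(qz;q)_m},
\end{equation}
and $(z;q)_m=\prod_{0\le s<m}(1-zq^s)$. Third, the substitution $g_k\mapsto e_k$ carries $Q_\lambda(q,t)$ to $P_{\lambda'}(t,q)$. Fourth, $P_\lambda(q,t)=P_\lambda(q^{-1},t^{-1})$. The first three facts hold for Jack polynomials with each $1-q^at^b$ replaced by $a+b\theta$, and with $q\leftrightarrow t$ replaced by $\theta\leftrightarrow1/\theta$.

\section{Main results}
\label{sec:main}

An algorithm that evaluates a symmetric function at points can also evaluate it at arbitrary values of the generators. The circuit version of this statement is due to Bl\"aser and Jindal \cite{BJ}.

\begin{lemma}
\label{le:free}
Let $F$ be a homogeneous symmetric function of degree $d$ over $\QQ$. Given values in $\QQ(\ii)$ for $e_1,\dots,e_d$, the corresponding value of $F$ can be computed in polynomial time from an oracle for $F(x_1,\dots,x_d)$ at positive rational points. The same holds with $p_k$ or $g_k$ in place of $e_k$.
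\end{lemma}

By Lemma~\ref{le:free} and the third fact above, the problems $\Eval$ at $(q,t)$ and at $(t,q)$ reduce to each other, as do those at $\theta$ and $1/\theta$. Using the fourth fact as well, outside the Schur case we may assume
\begin{equation}
\label{eq:range}
|q|<1,\quad |q|\le|t|,\quad q\ne t,
\qquad\text{or}\qquad
\theta\text{ is not an odd integer}.
\end{equation}
In these two cases we set, respectively,
\[
f(z)=\frac{(z;q)_\infty}{(tz;q)_\infty},
\qquad\qquad
f(z)=(1-z)^\theta\quad\text{(principal branch)} .
\]
In Section~\ref{sec:ZF} we give an operator $A(z)$ whose vacuum expectations are
\begin{equation}
\label{eq:corr}
\big\langle A(z_1)\cdots A(z_N)\big\rangle=\prod_{1\le i<j\le N}f(z_j/z_i).
\end{equation}
For a finite set $X\subset\CC^*$ and arbitrary coefficients $c_{i,x}$, form the matrix product
\begin{equation}
\label{eq:Z}
Z(u)=\big\langle M_1(u)\cdots M_N(u)\big\rangle=\sum_{h\ge0}Z_hu^h,
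\qquad
M_i(u)=\sum_{x\in X}c_{i,x}\,A(u^ix).
\end{equation}

Our first result recovers $Z_h$ from Macdonald polynomials. To state it, fix $h\ge0$ and an even integer $\ell>5h$, and put
\[
\lambda=\big(N\ell,(N-1)\ell,\dots,\ell\big),
\qquad
W(k)=\max_{j=0,1,2,\dots}\big(jk-\tfrac12\ell j^2\big).
\]
With $w$ an indeterminate, specialize
\begin{equation}
\label{eq:spec}
g_{\lambda_i+m}=w^{W(\lambda_i+m)}\sum_{x\in X}c_{i,x}\,x^{-m}
\qquad(1\le i\le N,\ |m|\le h),
\end{equation}
and set all other $g_k$ with $k\ge1$ to zero. Let $Z_h^{(\ell)}$ be the coefficient of $w^{h+\sum_iW(\lambda_i)}$ in the resulting value of $Q_\lambda$. Finally, for $q\neq0$ put $y_\ell=q^\ell$ and $[d,e,b]=1-y^dq^et^b$. In the Jack case put $y_\ell=1/\ell$ and $[d,e,b]=1+y(e+b\theta)/d$. In both cases define
\[
\Omega(y)=\prod_{d=1}^{N}\ \prod_{e=-5h}^{5h}\ \prod_{b=0}^{N}[d,e,b]^{2Nh}.
\]
Note that $\Omega(0)=1$, and that $\Omega(y_\ell)\neq0$ by admissibility.

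\begin{thm}
\label{th:MP}
Assume \eqref{eq:range}. If $q=0$ then $Z_h^{(\ell)}=Z_h$. Otherwise there is a polynomial $R$, independent of $\ell$ and of degree at most $\deg\Omega$, such that
\[
\Omega(y_\ell)\,Z_h^{(\ell)}=R(y_\ell)
\qquad\text{and}\qquad
Z_h=R(0).
\]
\end{thm}

The exchange relations of the operators $A(z)$ will allow us to choose the $c_{i,x}$ so that $Z(1)$ is a known multiple of a given permanent. This leads to a complete dichotomy.

\begin{thm}
\label{th:hard}
Fix an admissible parameter. If $q=t$, or $\theta=1$, then $\Eval$ can be solved in polynomial time. In every other case $\Eval$ is $\#\mathrm P$-hard under polynomial-time Turing reductions. It remains so when $\lambda$ or $\lambda'$ is required to be a multiple of a staircase.
\end{thm}

Thus no other member of the family has an efficiently computable determinant or Pfaffian formula, unless $\mathrm P=\mathrm P^{\#\mathrm P}$. When $f$ is rational the reduction is purely algebraic.

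\begin{cor}
\label{co:VNP}
Consider the Hall--Littlewood or $q$-Whittaker polynomials at a non-zero admissible parameter, or the real or quaternionic zonal polynomials ($\theta=1/2$ or $2$). If the polynomials $P_\lambda(x_1,\dots,x_{|\lambda|})$ of one such family have arithmetic circuits over $\CC$ of size polynomial in $|\lambda|$, then $\mathrm{VP}=\mathrm{VNP}$.
\end{cor}

Theorem~\ref{th:MP} has several antecedents. Chaugule et al.\ \cite{CKLMSS} used widely spaced parts, together with \cite{BJ}, to find a generic determinant inside a Schur polynomial. The expansion of $Q_\lambda$ in the $g_\mu$ was computed by Jing and J\'ozefiak for two rows \cite{JJ} and by Lassalle and Schlosser in general \cite{LS}, see also \cite{NS}. Its product form for distant parts is an instance of factorized scattering \cite{Ruij}. We derive what we need directly, because the reduction depends on a polynomial bound for the degree of $\Omega$.

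\paragraph{Two row example.}
For $N=2$, equations \eqref{eq:K} and \eqref{eq:psi} give
\[
Q_{(2\ell,\ell)}=g_{2\ell}\,g_\ell-\frac{1-t}{1-q}\cdot\frac{1-q^2y_\ell}{1-qt\,y_\ell}\;g_{2\ell+1}\,g_{\ell-1}+\cdots .
\]
At $y=0$ the second coefficient becomes $-(1-t)/(1-q)$, which is the coefficient of $z$ in $f(z)$.

\section{The Zamolodchikov--Faddeev algebra and the permanent}
\label{sec:ZF}

In \cite{CdGW1,CdGW2} solutions of the ZF algebra \cite{ZZ,Fad} are obtained from solutions of the Yang--Baxter algebra, the simplest of which is
\[
L(x)=\begin{pmatrix}1&\phi\\ x\phi^\dagger&x\end{pmatrix},
\qquad
\phi\phi^\dagger-t\phi^\dagger\phi=1-t .
\]
Take one such matrix at each site of a half-infinite chain, and let
$T(x)=(1,1)\,L_1(x)L_2(x)\cdots(1,0)^{\mathsf T}$.
The Fock space of the chain can be identified with the ring of symmetric functions \cite{Tsi}. Under this identification $T$ and its adjoint $T^*$ become
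\[
T(x)=\exp\Big(\sum_{k\ge1}(1-t^k)\frac{p_kx^k}{k}\Big),
\qquad
T^*(y)=\exp\Big(\sum_{k\ge1}y^k\frac{\partial}{\partial p_k}\Big).
\]
The reader may take these formulas as definitions. Since $T^*(y)$ shifts $p_k$ by $y^k$, they satisfy
\begin{equation}
\label{eq:YB}
T^*(y)\,T(x)=\frac{1-txy}{1-xy}\;T(x)\,T^*(y),
\end{equation}
which is the form taken by the Yang--Baxter algebra on this chain. The parameter $q$ enters through a product over the shifts $z\mapsto qz$:
\[
A(z)=\Big(\prod_{m\ge0}T(q^mz)\Big)\,T^*(1/z)^{-1}
=\Big(\sum_{k\ge0}g_kz^k\Big)\,T^*(1/z)^{-1}.
\]
The last expression also defines $A(z)$ in the Jack case. For $q=0$ it is Jing's vertex operator \cite{Jing}. Let $\langle O\rangle$ be the constant term of $O\cdot1$. Moving each $T^*(1/z_i)^{-1}$ to the right produces one factor $f(z_j/z_i)$ for every $j>i$, which proves \eqref{eq:corr}.

\subsection{Exchange relations}

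Assume \eqref{eq:range}. On the unit circle $f$ is continuous and vanishes only at $z=1$. Let $X$ be a finite subset of the circle, and let $\mathcal A_X$ be the algebra with generators $A(x)$, $x\in X$, and the scalar ZF relations
\begin{equation}
\label{eq:ZF}
A(x)^2=0,
\qquad
A(y)A(x)=-\sigma(x/y)\,A(x)A(y)\quad(x\ne y),
\qquad
\sigma(z)=-\frac{f(z)}{f(1/z)} .
\end{equation}
Note that $\sigma(z)\sigma(1/z)=1$. The right hand side of \eqref{eq:corr} respects these relations, so it defines a linear functional on $\mathcal A_X$. By $Z(1)$ we mean the value of this functional on $M_1\cdots M_N$, where $M_i=\sum_xc_{i,x}A(x)$.

A word with a repeated letter vanishes in $\mathcal A_X$. We now combine the generators into pairs
\[
B(\zeta)=A(\zeta)A(1/\zeta).
\]
Pairs of opposite rapidity are familiar from the boundary states of Ghoshal and Zamolodchikov \cite{GZ}. The property we need is that a sum of two pairs factors into linear forms. Define
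\[
\kappa(\zeta,\eta)=\sigma(\zeta\eta)-\sigma(\zeta^2)\,\sigma(\eta/\zeta).
\]

\begin{lemma}
\label{le:pairs}
Let $\zeta^{\pm1},\eta^{\pm1}$ be four distinct points of $X$. Then $B(\zeta)$ and $B(\eta)$ commute. If $\kappa(\zeta,\eta)\kappa(\eta,\zeta)\ne0$, then for every $a\in\CC$ the element $aB(\zeta)+B(\eta)$ is a product of two linear forms in the generators, whose coefficients are affine functions of $a$.
\end{lemma}

\begin{proof}
Moving $B(\eta)$ past $B(\zeta)$ gives the factor $\sigma(\zeta/\eta)\sigma(\zeta\eta)\sigma(1/\zeta\eta)\sigma(\eta/\zeta)=1$.

Let $M=\sum c_xA(x)$ and $M'=\sum c_xr_xA(x)$, with sums over the four points. By \eqref{eq:ZF}, an unordered pair $\{x,y\}$ contributes
\[
c_xc_y\big(r_y-\sigma(x/y)\,r_x\big)A(x)A(y)
\]
to $MM'$. Choose
\[
r_\zeta=\sigma(\eta/\zeta),\qquad r_{1/\zeta}=\sigma(\zeta\eta),\qquad r_\eta=1,\qquad r_{1/\eta}=\sigma(\zeta\eta)\sigma(\eta/\zeta).
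\]
Then the four contributions with $x=\zeta^{\pm1}$ and $y=\eta^{\pm1}$ vanish, leaving
\[
MM'=c_\zeta c_{1/\zeta}\,\kappa(\zeta,\eta)\,B(\zeta)+c_\eta c_{1/\eta}\,\sigma(\eta/\zeta)\kappa(\eta,\zeta)\,B(\eta).
\]
It remains to take $c_{1/\zeta}=c_{1/\eta}=1$, $c_\zeta=a/\kappa(\zeta,\eta)$ and $c_\eta=\sigma(\zeta/\eta)/\kappa(\eta,\zeta)$.
\end{proof}

\paragraph{Hall--Littlewood example.}
The function $\kappa$ measures the failure of $\sigma$ to be multiplicative. For $q=0$ we have $\sigma(z)=(z-t)/(1-tz)$, and
\[
\sigma(xy)-\sigma(x)\sigma(y)=-\frac{t(1+t)(1-x)(1-y)(1-xy)}{(1-tx)(1-ty)(1-txy)} .
\]
This vanishes identically only for $t=0$ and $t=-1$, the values that give the Jacobi--Trudi determinant and Schur's Pfaffian. The second value is not admissible.

\begin{lemma}
\label{le:arcs}
Assume \eqref{eq:range}. The open upper half of the unit circle contains disjoint closed arcs $I,J$ of positive length such that $\kappa(\zeta,\eta)\kappa(\eta,\zeta)\ne0$ on $I\times J$.
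\end{lemma}

\begin{proof}
By continuity it suffices to find one such pair $\zeta\neq\eta$. In the $(q,t)$ case $t\ne0$, and
\[
\sigma(z)=-\frac{(z;q)_\infty(t/z;q)_\infty}{(tz;q)_\infty(1/z;q)_\infty}
\]
is meromorphic on $\CC^*$. At $z=1/t$ the denominator vanishes. The numerator does not, because for all $m\geq0$ we have $t\ne q^m$ and $t^2q^m\neq1$, by \eqref{eq:range} and admissibility. So $\sigma$ has a pole at $1/t$. If $\kappa$ vanished on an open subset of the torus, then $\sigma(xy)=\sigma(x)\sigma(y)$ would hold as an identity of meromorphic functions. This would put a pole at $x/t$ for generic $x$, which is impossible. Hence $\kappa(\zeta,\eta)$ and $\kappa(\eta,\zeta)$ are both non-zero on a dense open set.

In the Jack case $\sigma(e^{\ii\varphi})=\omega e^{\ii\theta\varphi}$ for $0<\varphi<2\pi$, where $\omega=-e^{-\ii\pi\theta}\neq1$. For $\zeta=e^{\ii\varphi}$ and $\eta=e^{\ii\varphi'}$ with $0<\varphi<\varphi'<\pi$, this gives
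\[
\kappa(\zeta,\eta)=(\omega-\omega^2)\,e^{\ii\theta(\varphi+\varphi')},
\qquad
\kappa(\eta,\zeta)=(\omega-1)\,e^{\ii\theta(\varphi+\varphi')} .\qedhere
\]
\end{proof}

\subsection{The permanent as a matrix product}

Choose distinct points $\zeta_j\in I$ and $\eta_{ij}\in J$ for $1\le i,j\le n$. Let $X$ consist of these points and their inverses, and put $N=|X|=2n^2+2n$.

\begin{prop}
\label{pr:per}
For every $n\times n$ matrix $(a_{ij})$ there are linear forms $M_1,\dots,M_N$, with coefficients affine in the $a_{ij}$, such that in $\mathcal A_X$
\[
M_1\cdots M_N=\per(a_{ij})\cdot\Pi,
\qquad
\Pi=\prod_jB(\zeta_j)\prod_{i,j}B(\eta_{ij}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{le:pairs}, the element
\[
\prod_{i,j=1}^n\big(a_{ij}B(\zeta_j)+B(\eta_{ij})\big)\cdot
\prod_{i=1}^n\bigg[\Big(\sum_{j=1}^nA(\eta_{ij})\Big)\Big(\sum_{j=1}^nA(1/\eta_{ij})\Big)\bigg]
\]
is a product of $N$ linear forms. Expand it as displayed. Each resulting word has $N$ letters, so it vanishes unless it uses every generator exactly once.

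Consider a non-zero word, and suppose the $i$th square bracket supplies $A(\eta_{ij})A(1/\eta_{ij'})$. The first product must then supply $B(\eta_{ik})$ for exactly those $k\neq j$, and also for exactly those $k\ne j'$. Hence $j=j'$, and we call this index $\pi(i)$. The $i$th bracket supplies $B(\eta_{i\pi(i)})$, and the factor $(i,\pi(i))$ of the first product supplies $a_{i\pi(i)}B(\zeta_{\pi(i)})$. Every $B(\zeta_j)$ occurs once exactly when $\pi$ is a permutation. Since the pairs commute, each permutation contributes $\prod_ia_{i\pi(i)}\cdot\Pi$.
\end{proof}

\section{Widely spaced partitions}
\label{sec:MP}

We now prove Theorem~\ref{th:MP}. Let $\rho=(N,\dots,1)$, so that $\lambda=\ell\rho$. Let $\Gamma$ be the set of non-negative integer combinations of the vectors $\epsilon_i-\epsilon_j$ with $1\le i<j\le N$, and put $\hgt\beta=\sum_i\rho_i\beta_i$. Then $\hgt(\epsilon_i-\epsilon_j)=j-i$, and $|\beta_i|\le\hgt\beta$ for $\beta\in\Gamma$. The partitions $\nu\geq\lambda$ are those of the form $\lambda+\beta$ with $\beta\in\Gamma$, and $\lambda+\beta$ is a partition whenever $\hgt\beta\le h$. Write
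\[
Q_\lambda=\sum_{\beta}C_\beta\,g_{\lambda+\beta},
\qquad
\prod_{i<j}f(z_j/z_i)=\sum_{\beta\in\Gamma}F_\beta\,z^{-\beta},
\qquad
a_i(m)=\sum_{x\in X}c_{i,x}\,x^{-m}.
\]
Setting $z_i=u^ix_i$ in \eqref{eq:corr} gives
\begin{equation}
\label{eq:Zh}
Z_h=\sum_{\hgt\beta=h}F_\beta\prod_ia_i(\beta_i).
\end{equation}

\paragraph{The specialization.}
By the definition of $W$ we have $W(\lambda_i+m)\ge W(\lambda_i)+\rho_im$, with equality when $|m|\le\ell/2$. Under \eqref{eq:spec}, $g_{\lambda+\beta}$ is therefore a multiple of a single power of $w$. Its exponent is at least $\hgt\beta+\sum_iW(\lambda_i)$, with equality when $\hgt\beta\le h$. Hence
\begin{equation}
\label{eq:Zhl}
Z_h^{(\ell)}=\sum_{\hgt\beta=h}C_\beta\prod_ia_i(\beta_i).
\end{equation}
It remains to compare $C_\beta$ with $F_\beta$.

\paragraph{Dependence on the spacing.}
Let $\nu=\lambda+\beta$ with $\hgt\beta\le h$, and let $\gamma\in\Gamma$ with $\hgt\gamma\le h$. Iterating the branching rule writes $K_{\nu,\nu-\gamma}$ as a sum over chains $\nu=\nu^{(N)},\dots,\nu^{(1)}$ of interlacing partitions. Such a chain is determined by the non-negative integers $m_{ik}=\nu_i^{(k)}-\nu_i^{(k-1)}$ for $i<k$, and the weight condition is
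\begin{equation}
\label{eq:m}
\sum_{i<k}m_{ik}(\epsilon_i-\epsilon_k)=\gamma .
\end{equation}
Any solution of \eqref{eq:m} has $\sum m_{ik}\le\hgt\gamma$, so $|\nu_i^{(k)}-\lambda_i|\le2h$. Since $\ell>5h$, the interlacing conditions then hold automatically. Thus the sum runs over all solutions of \eqref{eq:m}, a set that does not depend on $\ell$.

In \eqref{eq:psi}, the numerator factors with $i=j$ contribute $\prod_{i<k}(t;q)_{m_{ik}}/(q;q)_{m_{ik}}$ to the weight of a chain. In every other factor the exponent of $q$ is a difference of parts from two different rows. It equals $d\ell+e$ with $1\le d\le N$ and $|e|\le4h$. If $q=0$, these factors all equal $1$. Otherwise, on expanding the symbols $\chi_m$, they form a product of at most $2N\hgt\gamma$ ratios
\begin{equation}
\label{eq:ratio}
\frac{[d,e,b]}{[d,e',b']},
\qquad 1\le d\le N,\quad |e|,|e'|\le5h,\quad 0\le b,b'\le N,
\end{equation}
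evaluated at $y=y_\ell$. The list of ratios does not depend on $\ell$. Each ratio equals $1$ at $y=0$. So by the $q$-binomial theorem, or the binomial theorem in the Jack case,
\begin{equation}
\label{eq:K0}
K_{\nu,\nu-\gamma}\big|_{y=0}
=\text{the coefficient of }z^{-\gamma}\text{ in }\prod_{i<k}\frac1{f(z_k/z_i)} .
\end{equation}

\paragraph{Inversion.}
By \eqref{eq:K} we have $C_0=1$, and for $\beta\neq0$
\begin{equation}
\label{eq:rec}
C_\beta=-\sum_{\gamma\ne0}K_{\lambda+\beta,\lambda+\beta-\gamma}\;C_{\beta-\gamma},
\end{equation}
where $\gamma$ and $\beta-\gamma$ lie in $\Gamma$. By induction on $\hgt\beta\le h$, the coefficient $C_\beta$ is a linear combination of products of at most $2N\hgt\beta$ ratios \eqref{eq:ratio}, with coefficients independent of $\ell$. Hence $\Omega C_\beta$ is a polynomial in $y$.

Its degree is at most $\deg\Omega$. In the $(q,t)$ case this holds because the two members of each ratio have the same degree. In the Jack case a member may be constant, so we argue differently. Substituting $y=1/\ell$, the bound says that the rational function $C_\beta$ of $\ell$ has no pole at $\ell=0$. To ensure the bound in all cases, we adopt the convention that $\deg\Omega$ denotes the \emph{formal} degree, in which each Jack factor $[d,e,b]$ counts as degree one. Multiplying $\Omega$ by a ratio \eqref{eq:ratio} replaces one factor by another of the same formal degree, so the bound follows without any information about $\ell=0$. This formal degree is polynomial in $N$ and $h$, and it is the one meant in Theorem~\ref{th:MP}.

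At $y=0$, equations \eqref{eq:K0} and \eqref{eq:rec} are the recursion for the reciprocal of the series $\prod_{i<k}1/f(z_k/z_i)$. Hence $C_\beta|_{y=0}=F_\beta$. For $q=0$ the same recursion gives $C_\beta=F_\beta$ directly. Comparing \eqref{eq:Zh} with \eqref{eq:Zhl} proves Theorem~\ref{th:MP}. \qed

\section{The reduction}
\label{sec:red}

Throughout this section the parameter is fixed, and constants may depend on it.

\begin{proof}[Proof of Lemma~\ref{le:free}]
Write $F=\Phi(e_1,\dots,e_d)$, where $\Phi$ has degree at most $d$. Let $v$ be the vector of prescribed values, and suppose first that $v\in\QQ^d$. Put
\[
E_0(s)=\prod_{k=1}^d(s-k),
\qquad
E_1(s)=s^d-v_1s^{d-1}+\dots+(-1)^dv_d .
\]
The polynomial $(1-u)E_0+uE_1$ has roots $x_k(u)\in k+u\,\QQ[[u]]$ for $1\le k\le d$. They solve $s-k=u\,\varphi_k(s)$, where $\varphi_k=(E_0-E_1)/\prod_{l\ne k}(s-l)$. Lagrange inversion therefore gives their truncations $\tilde x_k(u)$ modulo $u^{d+1}$ in polynomial time.

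The polynomial $F(\tilde x_1(u),\dots,\tilde x_d(u))$ has degree at most $d^2$. We recover it by calling the oracle at $d^2+1$ rational values of $u$, chosen so small that all $\tilde x_k(u)>0$. Modulo $u^{d+1}$ it agrees with $\Phi\big((1-u)\,e(1,\dots,d)+uv\big)$, which has degree at most $d$. So we know the latter polynomial, and we evaluate it at $u=1$.

For $v\in\QQ(\ii)^d$, interpolate $s\mapsto\Phi(\operatorname{Re}v+s\operatorname{Im}v)$ and put $s=\ii$. Values of the $p_k$ or $g_k$ are converted to values of the $e_k$ through their generating series.
\end{proof}

Suppose that the points of $X$ and the $c_{i,x}$ lie in $\QQ(\ii)$. With an oracle for $\Eval$, Lemma~\ref{le:free} evaluates $Q_\lambda$ under \eqref{eq:spec} at any integer $w$. The result has degree at most $|\lambda|^2$ in $w$, so interpolation gives $Z_h^{(\ell)}$. We do this for $1+\deg\Omega$ consecutive even values of $\ell$. The corresponding $y_\ell$ are distinct, so a second interpolation gives $R$. By Theorem~\ref{th:MP}, we obtain $Z_h$ exactly, in time polynomial in $N$, $h$ and the bit length of the data.

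We need the value $Z(1)$, which may lie on or beyond the circle of convergence of \eqref{eq:Z}.

\begin{lemma}
\label{le:sum}
Assume \eqref{eq:range}. Let $X\subset\QQ(\ii)$ consist of $N$ points of the unit circle at mutual distances at least $\delta$, where $0<\delta\le1$, and let $c_{i,x}\in\QQ(\ii)$. With an oracle for $\Eval$, the number $Z(1)$ can be found to within $2^{-r}$ in time polynomial in $N$, $1/\delta$, $r$ and the bit length of the data.
\end{lemma}

\begin{proof}
Explicitly,
\begin{equation}
\label{eq:Zu}
Z(u)=\sum_{x_1,\dots,x_N\in X}\ \prod_ic_{i,x_i}\prod_{i<j}f(u^{j-i}x_j/x_i).
\end{equation}
We write $2^{\poly}$ for a bound whose logarithm is polynomial in $N$ and the bit length of the data.

\emph{The $(q,t)$ case.} Let $D(u)=\prod_{i<j}\prod_{x,x'\in X}(tu^{j-i}x'/x;q)_\infty$. This clears every denominator in \eqref{eq:Zu}, so $D$ and $DZ$ are entire. On $|u|\le2^{1/N}$ each symbol $(\,\cdot\,;q)_\infty$ is bounded by a constant, so both functions are bounded by $2^{\poly}$. Their $h$th Taylor coefficients are thus at most $2^{\poly}2^{-h/N}$. These coefficients can be computed from $Z_0,\dots,Z_h$ and Euler's expansion of $(z;q)_\infty$. Hence polynomially many terms give $D(1)$ and $D(1)Z(1)$ to any polynomial number of bits. By admissibility $(tz;q)_\infty$ has no zero on the unit circle, so $|D(1)|\ge2^{-\poly}$ and we may divide.

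\emph{The Jack case.} Write $\theta=a/b$ with positive integers $a,b$, and let $v_0=1/\lceil4N/\delta\rceil$. We claim that $G(v)=Z(1-v^b)$ extends analytically from $[0,v_0]$ to the disc $|v|\le v_0$. On this disc, $u=1-v^b$ satisfies $|u^k-1|\le\delta/2$ for $0\le k\le N$. If $x_i\ne x_j$, then $1-u^{j-i}x_j/x_i$ stays within $\delta/2$ of $1-x_j/x_i$. That point has modulus at least $\delta$ and positive real part, so the corresponding factor of \eqref{eq:Zu} is analytic. If $x_i=x_j$, the factor equals $v^a(1+u+\dots+u^{j-i-1})^\theta$, and the sum in brackets has positive real part. This proves the claim, and shows that $|G|\le M$ on the disc for some $M=2^{\poly}$.

Let $\varepsilon=v_0/(8m)$. Cauchy's estimate bounds the $m$th finite difference:
\[
\bigg|\,G(0)+\sum_{k=1}^m(-1)^k\binom mkG(k\varepsilon)\bigg|
\le\varepsilon^m\max_{[0,v_0/8]}|G^{(m)}|
\le\frac{\varepsilon^m\,m!\,M}{(7v_0/8)^m}\le7^{-m}M .
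\]
So for a polynomially large $m$, it suffices to know $G(\varepsilon),\dots,G(m\varepsilon)$ to polynomially many bits. These are values of $Z$ at points $0<u\le1-\varepsilon^b$. Since $Z$ is analytic and bounded by $2^{\poly}$ on the unit disc, $|Z_h|\le2^{\poly}$ for all $h$. As $\varepsilon^{-b}$ is polynomially bounded, polynomially many terms of \eqref{eq:Z} give the required precision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
The Schur case is the Jacobi--Trudi formula. Otherwise we may assume \eqref{eq:range}, at the cost of conjugating partitions. We compute the permanent of an $n\times n$ matrix with entries in $\{0,1\}$, which is $\#\mathrm P$-hard \cite{Val1}.

Fix the arcs $I,J$ of Lemma~\ref{le:arcs}. Take the $\zeta_j$ and $\eta_{ij}$ of the form $(1+\ii s)/(1-\ii s)$, with $s$ running over equally spaced rationals in two fixed intervals. Then $1/\delta=O(n^2)$. For the linear forms of Proposition~\ref{pr:per},
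\[
\per(a_{ij})=Z(1)/\langle\Pi\rangle .
\]
The number $\langle\Pi\rangle$ is a product of $\binom N2$ values of $f$, at points of the circle at distance at least $\delta$ from $1$. So $2^{-\poly}\le|\langle\Pi\rangle|\le2^{\poly}$, and it can be computed to polynomially many bits.

The coefficients $c_{i,x}$ given in Lemma~\ref{le:pairs} are bounded by a constant, and they too can be computed to polynomially many bits. By \eqref{eq:Zu}, changing each of them by at most $2^{-r}$ changes $Z(1)$ by at most $2^{\poly}2^{-r}$. We replace them by such approximations in $\QQ(\ii)$, with $r$ polynomially large, and apply Lemma~\ref{le:sum}. This gives the integer $\per(a_{ij})$ with error less than $1/2$. All oracle calls involve only partitions $\ell\rho$ or their conjugates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:VNP}]
When positivity is not required, the interpolation nodes in the proof of Lemma~\ref{le:free} can be fixed in advance, and all divisions there are by constants. Small circuits for $P_\lambda$ thus give small circuits for $Q_\lambda$ as a polynomial in the $g_k$, and for $P_\lambda$ as a polynomial in the $e_k$. By duality we may assume that $q=0$ or $\theta=2$.

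Regard the $a_{ij}$ in Proposition~\ref{pr:per} as indeterminates. The values \eqref{eq:spec} are affine in them, and interpolation is linear. So each $Z_h$ has a circuit of size polynomial in $n$ and $h$. For $q=0$ the function $D(u)Z(u)$ is a polynomial in $u$ of degree at most $N^5$, and for $\theta=2$ so is $Z(u)$. Hence $Z(1)$ is a linear combination of $Z_0,\dots,Z_{N^5}$ with constant coefficients. The permanent then has circuits of polynomial size, which implies $\mathrm{VP}=\mathrm{VNP}$ \cite{Val2}.
\end{proof}

\section{A zonal example}
\label{sec:ex}

For zonal polynomials the permanent can be seen directly. By duality, the $e$-expansion of the zonal polynomial $P_{\lambda'}$ is the $g$-expansion of $Q_\lambda$ at $\theta=2$. For two rows, \eqref{eq:psi} gives
\[
K_{\nu,(\nu_1-k,\nu_2+k)}=(k+1)\,\frac{\nu_1-\nu_2-k+1}{\nu_1-\nu_2+1},
\]
and \eqref{eq:rec} then yields
\[
P_{(2\ell,\ell)'}=e_{2\ell}\,e_\ell-2\,\frac{\ell+2}{\ell+3}\,e_{2\ell+1}\,e_{\ell-1}+\frac{\ell+1}{\ell+3}\,e_{2\ell+2}\,e_{\ell-2}+\cdots .
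\]
At $1/\ell=0$ the coefficients become those of $f(z)=(1-z)^2$. Setting
\[
e_{2\ell}=a_{11},\quad e_{2\ell+2}=a_{12},\quad e_{\ell-2}=a_{21},\quad e_\ell=a_{22},\quad e_{2\ell+1}=0,
\]
the three displayed terms become $a_{11}a_{22}+a_{12}a_{21}$.

For $N$ rows, $\prod_{i<j}f(z_j/z_i)$ is a monomial times the square of the Vandermonde determinant. Its Newton polytope has $N!$ vertices, each with coefficient $+1$, and these terms form a permanent. In the Schur case the Vandermonde determinant occurs to the first power, and the corresponding terms carry signs. For general parameters $f$ is not a polynomial and there are no such vertices. The pairs of Lemma~\ref{le:pairs} take their place.

\section{Conclusion}

Theorem~\ref{th:MP} recovers the matrix product \eqref{eq:Z}, with arbitrary coefficients, from Macdonald polynomials indexed by dilated staircases. The complexity of this product is governed by the exchange function $\sigma$. In the Schur case $\sigma(z)=z$ is multiplicative and the product is a determinant. At every other admissible parameter, either $\sigma$ or its dual fails to be multiplicative, and Theorem~\ref{th:hard} follows.

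The bound is sharp. After clearing denominators, the branching rule writes $P_\lambda(x)$ as a sum of efficiently computable integers over tableaux, so a $\#\mathrm P$ oracle suffices to solve $\Eval$. Hardness also passes to related families. By Lemma~\ref{le:free} it holds for the plethystically modified polynomials $P_\lambda[X/(1-t)]$. By interpolation in an overall scale it holds for interpolation Macdonald polynomials and Koornwinder polynomials, whose top homogeneous part is $P_\lambda$.

We have not proved the circuit statement of Corollary~\ref{co:VNP} at general parameters, where our reduction uses analytic continuation. Our results also concern exact values only. For $0\le q,t<1$ and positive arguments the tableau sum has positive terms, and we do not know whether it can be approximated efficiently to small relative error.

\begin{thebibliography}{99}
\small
\bibitem{BJ} M.~Bl\"aser and G.~Jindal, On the complexity of symmetric polynomials, Proc.\ ITCS 2019.
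\bibitem{CdGW1} L.~Cantini, J.~de Gier and M.~Wheeler, Matrix product formula for Macdonald polynomials, \emph{J. Phys. A} 48 (2015), 384001.
\bibitem{CdGW2} L.~Cantini, J.~de Gier and M.~Wheeler, Matrix product and sum rule for Macdonald polynomials, Proc.\ FPSAC 2016.
\bibitem{CKLMSS} P.~Chaugule, M.~Kumar, N.~Limaye, C.~K.~Mohapatra, A.~She and S.~Srinivasan, Schur polynomials do not have small formulas if the determinant doesn't, Proc.\ CCC 2020.
\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, From multiline queues to Macdonald polynomials via the exclusion process, \emph{Amer. J. Math.} 144 (2022).
\bibitem{CLS} R.~Curticapean, N.~Limaye and S.~Srinivasan, On the VNP-hardness of some monomial symmetric polynomials, Proc.\ FSTTCS 2022.
\bibitem{DK} J.~Demmel and P.~Koev, Accurate and efficient evaluation of Schur and Jack functions, \emph{Math. Comp.} 75 (2006), 223--239.
\bibitem{Fad} L.~D.~Faddeev, Quantum completely integrable models in field theory, \emph{Sov. Sci. Rev. C} 1 (1980), 107--155.
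\bibitem{GZ} S.~Ghoshal and A.~Zamolodchikov, Boundary $S$-matrix and boundary state in two-dimensional integrable quantum field theory, \emph{Int. J. Mod. Phys. A} 9 (1994), 3841--3885.
\bibitem{HHL} J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} 18 (2005), 735--761.
\bibitem{IPP} C.~Ikenmeyer, I.~Pak and G.~Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, \emph{Int. Math. Res. Not.} (2024).
\bibitem{James} A.~T.~James, Distributions of matrix variates and latent roots derived from normal samples, \emph{Ann. Math. Statist.} 35 (1964), 475--501.
\bibitem{JL} E.~Y.~Jin and X.~Lin, Combinatorial formulas for Macdonald polynomials by superizations, arXiv:2602.12672.
\bibitem{Jing} N.~Jing, Vertex operators and Hall--Littlewood symmetric functions, \emph{Adv. Math.} 87 (1991), 226--248.
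\bibitem{JJ} N.~Jing and T.~J\'ozefiak, A formula for two-row Macdonald functions, \emph{Duke Math. J.} 67 (1992), 377--385.
\bibitem{KE} P.~Koev and A.~Edelman, The efficient evaluation of the hypergeometric function of a matrix argument, \emph{Math. Comp.} 75 (2006), 833--846.
\bibitem{LS} M.~Lassalle and M.~Schlosser, Inversion of the Pieri formula for Macdonald polynomials, \emph{Adv. Math.} 202 (2006), 289--325.
\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Nar} H.~Narayanan, On the complexity of computing Kostka numbers and Littlewood--Richardson coefficients, \emph{J. Algebraic Combin.} 24 (2006), 347--354.
\bibitem{NS} M.~Noumi and J.~Shiraishi, A direct approach to the bispectral problem for the Ruijsenaars--Macdonald $q$-difference operators, arXiv:1206.5364.
\bibitem{RY} A.~Ram and M.~Yip, A combinatorial formula for Macdonald polynomials, \emph{Adv. Math.} 226 (2011), 309--331.
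\bibitem{Ruij} S.~N.~M.~Ruijsenaars, Factorized weight functions vs.\ factorized scattering, \emph{Comm. Math. Phys.} 228 (2002), 467--494.
\bibitem{Stewart} A.~P.~Stewart, Compression formula for nonattacking fillings of non-symmetric Macdonald polynomials, arXiv:2610.29950.
\bibitem{Tsi} N.~V.~Tsilevich, Quantum inverse scattering method for the $q$-boson model and symmetric functions, \emph{Funct. Anal. Appl.} 40 (2006), 207--217.
\bibitem{Val1} L.~G.~Valiant, The complexity of computing the permanent, \emph{Theoret. Comput. Sci.} 8 (1979), 189--201.
\bibitem{Val2} L.~G.~Valiant, Completeness classes in algebra, Proc.\ STOC 1979, 249--261.
\bibitem{ZZ} A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov, Factorized $S$-matrices in two dimensions as the exact solutions of certain relativistic quantum field theory models, \emph{Ann. Physics} 120 (1979), 253--291.
\end{thebibliography}

\end{document}
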